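\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\In}{\mathrm{In}}
\newcommand{\Rset}{\mathcal{R}}

\begin{document}

\title{Point to Set Correlations without Witness Sequences:\\
A Contracting Norm for the Algorithmic Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algorithmic Lov\'asz Local Lemma of Achlioptas, Iliopoulos and Sinclair bounds the running time of resampling, backtracking and hybrid local search algorithms in terms of point-to-set correlations between flaws. The proofs we know of encode each execution by a witness sequence or forest and then sum over the encodings. We give a short proof that examines a single step of the algorithm: we write down a norm in which the transition matrix is a \emph{contraction}. The proof is self-contained, handles primary flaws, and yields the sharper running time bound later obtained by Kolmogorov.
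\end{abstract}

\section{Introduction}

A common way to solve a constraint satisfaction problem is to pick a defect, or \emph{flaw}, of the current object, make a random local change aimed at removing it, and repeat. The change may create other flaws, so it is not clear that the process ever stops. Moser~\cite{moser} and Moser and Tardos~\cite{MT} proved that, for product spaces, it stops quickly under the condition of the \emph{Lov\'asz Local Lemma (LLL)}~\cite{LLL}. Their ideas were extended to resampling algorithms on general spaces~\cite{AI,AIK,HV} and to backtracking algorithms, e.g.,~\cite{EP}.

Achlioptas, Iliopoulos and Sinclair~\cite{AIS} found one convergence condition that covers both families, as well as algorithms that mix the two kinds of step. It assigns a \emph{charge} to each flaw $f_i$ and each set $S$ of flaws, measuring the tendency of an attempt to fix $f_i$ to introduce all of $S$. Their proof has four stages. Each trajectory is mapped to a \emph{witness sequence}, which requires looking ahead to see which flaws will later disappear as a side effect of other steps. An induction shows that this sequence determines the flaws addressed. Its probability is bounded by a product of charges. Finally, the products are summed with the help of an auxiliary random process.

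The purpose of this paper is to replace these four stages by one inequality about one step.

\begin{theorem}[Informal Statement]\label{thm:informal}
Under the condition of~\cite{AIS} there is an explicit norm, on vectors indexed by the states, in which every step of the algorithm shrinks the distribution of the surviving executions by a fixed factor $\zeta<1$. Consequently the running time has an exponential tail.
\end{theorem}

We state the convergence theorem formally in Section~\ref{sec:results}. Its complete proof occupies Sections~\ref{sec:norm}--\ref{sec:time} and uses no outside result. We obtain the refined running time bound of~\cite{AIS} for all values of the parameters. We also obtain the simplified bound displayed in their main theorem, except in a range of parameters where that simplification is false and needs a small correction (Remark~\ref{rem:compare}).

\subsection{Technical overview: the convergence condition as a contraction}

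Let $A$ be the transition matrix of the algorithm, killed at flawless states, and let $\mu$ be the reference measure. It is observed in~\cite{AIS} that convergence proofs of this type are in effect bounds on the spectral radius of $A$. The obvious norm to try on a vector $x$ is its largest density, $\max_\sigma |x(\sigma)|/\mu(\sigma)$. However, this number need not decrease in a single step, since it does not see which flaws are present where the density is large.

We therefore record one density for each \emph{set} of flaws. Suppose for now that there are no primary flaws. Let $h_R(x)$ be the largest density of $x$ among the states in which all flaws of $R$ are present, and put
\[
\|x\|=\sum_{R} h_R(x)\prod_{j\in R}\psi_j ,
\]
where the $\psi_j$ are the weights in the convergence condition. If all flaws of a set $Q$ are present after a step that addresses $f_i$, then some subset $S\subseteq Q$ has just been introduced, and the flaws of $R=(Q\setminus S)\cup\{i\}$ were all present before the step. So $h_Q(xA)$ is at most a sum of terms $h_R(x)$, each multiplied by the charge of $(i,S)$. When we take the weighted sum over $Q$, the factor that multiplies the $R$-term of $\|x\|$ is at most the left-hand side of the convergence condition. Flaws that vanish as a side effect need no attention, because they are not in $Q$.

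\subsection{Related work}

The closest earlier argument is the proof in~\cite{AIS}. The product weights, and the update ``delete the first flaw and add $S$'', both come from there, where they define a random process on witness sequences. That process descends from the branching process of~\cite{MT} and the break sequences of~\cite{AI}. Matrices and recursions indexed by sets of events were used by Kolipaka and Szegedy~\cite{KS} and by Harvey and Vondr\'ak~\cite{HV} to sum over witnesses. Our contribution is to attach a density to each set and combine these into a norm on the state space, so that no witness has to be defined.

Kolmogorov~\cite{K} proved the theorem under a more general condition, by associating a random witness forest with each walk. He also removed one term from the running time. The value of $T_0$ in Theorem~\ref{thm:main} below is the one given by his Theorem~8(a), and the symbol $\sqsubseteq$ is his. Harris, Iliopoulos and Kolmogorov~\cite{HIK} simplified the analysis of \emph{commutative} algorithms using matrix products indexed by witness DAGs; no commutativity is assumed here. Haeupler et al.~\cite{HMRST} recently extended the framework of~\cite{AIS} to flaws that are inserted and deleted over time.

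\section{Statement of results}\label{sec:results}

We use the setting of~\cite{AIS}. There is a finite set $\Omega$ of \emph{states}, with subsets $f_1,\dots,f_m$ called \emph{flaws}, which we identify with their indices. Write $U(\sigma)=\{j\in[m]:\sigma\in f_j\}$, and call $\sigma$ \emph{flawless} if $U(\sigma)=\emptyset$.

The algorithm draws its first state from a distribution $\theta$ and stops as soon as its state is flawless. At any other state $\sigma$ it \emph{addresses} some $i\in U(\sigma)$, which means that it moves to $\tau$ with probability $\rho_i(\sigma,\tau)$. The set of flaws \emph{introduced} by this move is
\[
B_i(\sigma,\tau)=U(\tau)\setminus\bigl(U(\sigma)\setminus\{i\}\bigr).
\]
Given a permutation $\pi$ of $[m]$, the \emph{$\pi$-strategy} always addresses the element of $U(\sigma)$ that comes first in $\pi$.

\begin{definition}
A flaw $j$ is \emph{primary} if addressing another flaw never removes it. That is, if $i\ne j$, $\sigma\in f_i\cap f_j$ and $\rho_i(\sigma,\tau)>0$, then $\tau\in f_j$.
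\end{definition}

\begin{definition}
For $S,B\subseteq[m]$ we write $S\sqsubseteq B$, and say that $B$ \emph{covers} $S$, if $S\subseteq B$ and every primary flaw of $B$ belongs to $S$.
\end{definition}

\begin{definition}
Fix a probability distribution $\mu>0$ on $\Omega$. For $i\in[m]$ and $S\subseteq[m]$, let $\In_i^S(\tau)=\{\sigma\in f_i: S\sqsubseteq B_i(\sigma,\tau)\}$. The \emph{charge} of $(i,S)$ is
\[
\gamma_i^S=\max_{\tau\in\Omega}\ \frac{1}{\mu(\tau)}\sum_{\sigma\in\In_i^S(\tau)}\mu(\sigma)\rho_i(\sigma,\tau).
\]
\end{definition}

Given weights $\psi_1,\dots,\psi_m$, write $\Psi(S)=\prod_{j\in S}\psi_j$, with $\Psi(\emptyset)=1$. Let $\Rset(\theta)$ be the family of sets $R$ such that $R\sqsubseteq U(\sigma)$ for some $\sigma$ with $\theta(\sigma)>0$.

\begin{theorem}[Main Result; \cite{AIS}, with $T_0$ as in~\cite{K}]\label{thm:main}
Suppose that $\psi_1,\dots,\psi_m>0$ satisfy
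\begin{equation}\label{eq:cond}
\zeta_i:=\frac{1}{\psi_i}\sum_{S\subseteq[m]}\gamma_i^S\,\Psi(S)<1\qquad\text{for all } i\in[m].
\end{equation}
Put $\zeta=\max_i\zeta_i$, $\delta=1-\zeta$, and
\[
T_0=\log_2\Bigl(\max_{\sigma\in\Omega}\frac{\theta(\sigma)}{\mu(\sigma)}\Bigr)+\log_2\Bigl(\sum_{R\in\Rset(\theta)}\Psi(R)\Bigr).
\]
Then, for every permutation $\pi$, the number $T$ of steps taken under the $\pi$-strategy satisfies $\Pr[T\ge t]\le 2^{T_0}\zeta^t$ for all integers $t\ge0$. In particular, for every $s\ge0$, the probability that no flawless state is reached within $(T_0+s)/\delta$ steps is at most $2^{-s}$.
\end{theorem}

\begin{remark}\label{rem:compare}\normalfont
The conclusion remains true if $T_0$ is increased, so Theorem~\ref{thm:main} contains the following bounds from~\cite{AIS}.
\begin{enumerate}
\item The refined bound of \cite[Remark~2.4]{AIS} sums over all subsets of $\bigcup_{\theta(\sigma)>0}U(\sigma)$, a family that contains $\Rset(\theta)$, and adds the term $\log_2\max_S 1/\Psi(S)\ge0$. Hence it is at least our $T_0$.
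\item If all flaws are primary and present initially, then $\Rset(\theta)=\{[m]\}$. If also all $\psi_i\le1$, then $T_0\le\log_2\mu_{\min}^{-1}$, as in the second part of that remark.
\item We always have $T_0\le\log_2\mu_{\min}^{-1}+m\log_2(1+\psi_{\max})$. When $\psi_{\min}\le1$, this is at most the value
\begin{equation}\label{eq:printed}
\log_2\mu_{\min}^{-1}+m\log_2\frac{1+\psi_{\max}}{\psi_{\min}}
\end{equation}
displayed in \cite[Theorem~2.4]{AIS}. When $\psi_{\min}>1$, the statement with~\eqref{eq:printed} is false in general (Appendix~\ref{app:example}). The denominator should read $\min\{1,\psi_{\min}\}$, which is what the proof in~\cite{AIS} gives.
\end{enumerate}
\end{remark}

\begin{remark}\normalfont
The proof only uses those $\sigma\in\In_i^S(\tau)$ at which the strategy actually addresses $i$. The other states may therefore be dropped from the charges, as in \cite[Remark~2.2]{AIS}. The variants in~\cite{AIS} with other flaw choice strategies and other operator norms are derived in Section~\ref{sec:strategies} and Appendix~\ref{app:norms}.
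\end{remark}

\section{Proof of main theorem}\label{sec:proof}

\subsection{A norm for the transition matrix}\label{sec:norm}

Relabel the flaws so that the algorithm addresses $\min U(\sigma)$ at $\sigma$. Let $A$ be the $|\Omega|\times|\Omega|$ matrix with $A[\sigma,\tau]=\rho_{\min U(\sigma)}(\sigma,\tau)$ if $\sigma$ is flawed, and $A[\sigma,\tau]=0$ if $\sigma$ is flawless. For a row vector $x\in\mathbb{R}^\Omega$ and $R\subseteq[m]$, define
\[
h_R(x)=\max_{\sigma:\ R\,\sqsubseteq\,U(\sigma)}\frac{|x(\sigma)|}{\mu(\sigma)},
\qquad\qquad
\|x\|=\sum_{R\subseteq[m]}\Psi(R)\,h_R(x),
\]
where an empty maximum is $0$. This is a norm, since each $h_R$ is a seminorm and $|x(\sigma)|\le\mu(\sigma)h_{U(\sigma)}(x)$ for every $\sigma$.

\subsection{Contraction in one step}\label{sec:step}

\begin{lemma}\label{lem:contract}
For every $x\ge0$ we have $\|xA\|\le\zeta\,\bigl(\|x\|-h_\emptyset(x)\bigr)$.
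\end{lemma}

\begin{proof}
Write $(R,S)\to Q$ if $R\neq\emptyset$ and $Q$ is the disjoint union of $R\setminus\{\min R\}$ and $S$.

Fix a set $Q$ and a state $\tau$ with $Q\sqsubseteq U(\tau)$. Given $\sigma$ with $A[\sigma,\tau]>0$, let $i=\min U(\sigma)$ and $B=B_i(\sigma,\tau)$, and split $Q$ by setting
\[
S=Q\cap B,\qquad R=(Q\setminus B)\cup\{i\}.
\]
We claim that
\begin{equation}\label{eq:split}
\min R=i,\qquad (R,S)\to Q,\qquad S\sqsubseteq B,\qquad R\sqsubseteq U(\sigma).
\end{equation}
Indeed, $Q\setminus B\subseteq U(\tau)\setminus B\subseteq U(\sigma)\setminus\{i\}$, which gives the first two assertions and $R\subseteq U(\sigma)$. A primary flaw of $B$ is present in $\tau$, so it lies in $Q$ and hence in $S$. A primary flaw of $U(\sigma)\setminus\{i\}$ is still present in $\tau$ and is not in $B$, so it lies in $Q\setminus B\subseteq R$. This proves~\eqref{eq:split}.

By~\eqref{eq:split}, $\sigma\in\In_{\min R}^S(\tau)$ and $x(\sigma)\le h_R(x)\mu(\sigma)$. Grouping the states $\sigma$ according to their pair $(R,S)$, we get
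\[
(xA)(\tau)\le\sum_{(R,S)\to Q}h_R(x)\sum_{\sigma\in\In_{\min R}^S(\tau)}\mu(\sigma)\rho_{\min R}(\sigma,\tau)
\le\mu(\tau)\sum_{(R,S)\to Q}h_R(x)\,\gamma_{\min R}^S .
\]
Dividing by $\mu(\tau)$ and maximizing over $\tau$ gives
\begin{equation}\label{eq:key}
h_Q(xA)\le\sum_{(R,S)\to Q}h_R(x)\,\gamma_{\min R}^S .
\end{equation}
Now multiply by $\Psi(Q)$, which equals $\Psi(R)\Psi(S)/\psi_{\min R}$ in each term, and sum over $Q$. Each pair $(R,S)$ occurs for at most one $Q$, so
\[
\|xA\|\le\sum_{R\ne\emptyset}\Psi(R)\,h_R(x)\cdot\frac{1}{\psi_{\min R}}\sum_{S\subseteq[m]}\gamma_{\min R}^S\Psi(S)
\le\zeta\sum_{R\neq\emptyset}\Psi(R)\,h_R(x).\qedhere
\]
\end{proof}

\subsection{Bounding the running time}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_t=\theta A^t$, so that $x_t(\sigma)$ is the probability that $T\ge t$ and the state after $t$ steps is $\sigma$. By Lemma~\ref{lem:contract}, $\|x_t\|\le\zeta^t\|\theta\|$. Thus $x_t\to0$, and $T$ is finite almost surely. A flawless state has $U(\sigma)=\emptyset$, so the lemma also gives
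\[
\Pr[T=u]=\sum_{\sigma\text{ flawless}}x_u(\sigma)\le h_\emptyset(x_u)\le\|x_u\|-\|x_{u+1}\| .
\]
Summing over $u\ge t$ yields $\Pr[T\ge t]\le\|x_t\|\le\zeta^t\|\theta\|$. Moreover $\|\theta\|\le2^{T_0}$, because $h_R(\theta)$ is at most $\max_\sigma\theta(\sigma)/\mu(\sigma)$ and vanishes unless $R\in\Rset(\theta)$. For the last assertion, take $t$ to be the least integer exceeding $(T_0+s)/\delta$, and use $\zeta=1-\delta\le2^{-\delta}$.
\end{proof}

\subsection{Other flaw choice strategies}\label{sec:strategies}

The proof of Theorem~\ref{thm:main} is now complete. We check that it also applies to the two further strategies described in \cite[Section~3.4]{AIS}.

The norm does not depend on $\pi$. Hence a different permutation, fixed in advance, may be used at each step. Conditioning on an independent sequence of uniformly random permutations then covers the strategy that addresses a uniformly random present flaw.

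The second strategy keeps the present flaws in a stack, that is, a list $L$, initially in increasing order. It addresses the first entry $i$ of $L$. The new list $L'$ consists of the introduced set $B$ in increasing order, followed by the entries of $L$ other than $i$ that are still present. To analyze it, index vectors and $A$ by pairs $(\sigma,L)$, and let $Q$ and $R$ range over lists of distinct flaws. Write $R\sqsubseteq L$ if $R$ arises from $L$ by deleting non-primary entries, and put
\[
h_R(x)=\max_{\sigma\in\Omega}\frac1{\mu(\sigma)}\sum_{L:\,R\sqsubseteq L}|x(\sigma,L)| .
\]
Let $(R,S)\to Q$ now mean that $Q$ consists of $S$ in increasing order, followed by $R$ without its first entry. Given a move $(\sigma,L)\to(\tau,L')$ with $Q\sqsubseteq L'$, let $S$ be the set of entries of $Q$ in $B$, and let $R$ be $i$ followed by the other entries of $Q$. As in~\eqref{eq:split}, we have $(R,S)\to Q$, $S\sqsubseteq B$ and $R\sqsubseteq L$. Therefore, with $i$ denoting the first entry of $R$,
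\[
\sum_{L':\,Q\sqsubseteq L'}(xA)(\tau,L')
\le\sum_{(R,S)\to Q}\ \sum_{\sigma\in\In_i^S(\tau)}\rho_i(\sigma,\tau)\sum_{L:\,R\sqsubseteq L}x(\sigma,L)
\le\mu(\tau)\sum_{(R,S)\to Q}h_R(x)\gamma_i^S .
\]
This is~\eqref{eq:key}, and the rest of the proof is unchanged. The initial vector has the same norm as before, since only increasing lists contribute to it.

\appendix

\section{Charges from other operator norms}\label{app:norms}

In \cite[Remark~3.1]{AIS} it is noted that charges may be measured in any operator norm, after any change of basis. Our proof adapts to this as follows.

Let $N$ denote a norm on column vectors, and also the operator norm it induces. Let $M$ be an invertible matrix, and let $e_\tau$ be the indicator vector of $\tau$. Put $A_i^S[\sigma,\tau]=\rho_i(\sigma,\tau)$ if $\sigma\in\In_i^S(\tau)$, and $A_i^S[\sigma,\tau]=0$ otherwise. Define $\lambda_i^S=N(MA_i^SM^{-1})$. For a row vector $y$, let $\nu(y)=\max_{N(v)\le1}|yM^{-1}v|$. Then $\nu$ is a norm, and directly from the definitions,
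\begin{equation}\label{eq:dual}
\nu(yA_i^S)\le\lambda_i^S\,\nu(y),\qquad y(\tau)\le\nu(y)\,N(Me_\tau).
\end{equation}

\begin{proposition}
Theorem~\ref{thm:main} holds with $\lambda_i^S$ in place of $\gamma_i^S$, and with $\nu(\theta)\sum_\tau N(Me_\tau)$ in place of $\max_\sigma\theta(\sigma)/\mu(\sigma)$.
\end{proposition}

\begin{proof}
For $x\ge0$, say that $y$ is an \emph{$R$-majorant} of $x$ if $y\ge0$ and $y(\sigma)\ge x(\sigma)$ whenever $R\sqsubseteq U(\sigma)$. Redefine $h_R(x)$ as the infimum of $\nu(y)$ over all $R$-majorants $y$ of $x$, and keep $\|x\|=\sum_R\Psi(R)h_R(x)$.

If $y_R$ is an $R$-majorant of $x$ for each $R$, then by~\eqref{eq:split} the vector $\sum_{(R,S)\to Q}y_RA_{\min R}^S$ is a $Q$-majorant of $xA$. The first inequality in~\eqref{eq:dual} now gives~\eqref{eq:key} with $\lambda$ in place of $\gamma$, and Lemma~\ref{lem:contract} follows as before.

The second inequality in~\eqref{eq:dual} gives $x(\sigma)\le h_{U(\sigma)}(x)N(Me_\sigma)$. Hence $x_t\to0$ and $\Pr[T=u]\le h_\emptyset(x_u)\sum_\tau N(Me_\tau)$, so the sum telescopes as in Section~\ref{sec:time}. Finally, the majorant $y=\theta$ shows that $h_R(\theta)\le\nu(\theta)$, and the majorant $y=0$ shows that $h_R(\theta)=0$ for $R\notin\Rset(\theta)$.
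\end{proof}

\section{The simplified bound when $\psi_{\min}>1$}\label{app:example}

The derivation of~\eqref{eq:printed} in~\cite{AIS} uses $\max_S1/\Psi(S)\le\psi_{\min}^{-m}$, which fails at $S=\emptyset$ when $\psi_{\min}>1$. The following example shows that the conclusion can fail too.

Let $\Omega=\{1,\dots,m+1\}$ with $\mu$ uniform, let $f_i=\{1,\dots,i\}$ for $i\in[m]$, and let addressing $f_i$ always lead to state $i+1$. No flaw is ever introduced, so $\gamma_i^\emptyset=i$ and all other charges vanish. With $\psi_i=2m$ for all $i$, condition~\eqref{eq:cond} holds with $\delta=1/2$, and~\eqref{eq:printed} is less than $\log_2(m+1)+1$. For $m=15$ and $s=1$, that bound would give termination within $12$ steps with probability at least $1/2$. But from state $1$, with $\pi$ the identity, the algorithm takes exactly $15$ steps.

\end{document}
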